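\documentclass[11pt]{article}
\usepackage[total={6.6in, 8.8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb{R}}
\newcommand\Ranexp{\mathbb{R}_{\mathrm{an},\exp}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}

\title{Admissible exponents of hyperbolic polynomials on $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An exponent $\alpha\geq 0$ is admissible for a hyperbolic polynomial $p$ if $p^{-\alpha}$ is the Laplace transform of a positive measure. For the determinant, a theorem of S. Gindikin says that the admissible exponents consist of finitely many rational points and a half-line with rational endpoint. We show that neither this shape nor its rationality persists for general hyperbolic polynomials. The admissible set can contain arbitrarily many bounded intervals separated by gaps. Every sufficiently small positive real number is the endpoint of the half-line for some polynomial in five variables, and is an isolated admissible exponent for some polynomial in fourteen. We also identify the part of Gindikin's theorem which does persist: the admissible set is always a finite union of points and intervals, and the number of these is bounded in terms of the dimension and the degree.
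\end{abstract}

\section{Introduction}\label{sec:Intro}

A real homogeneous polynomial $p$ of degree $d\geq 1$ on $\R^n$ is \textit{hyperbolic} with respect to $e\in\R^n$ if $p(e)>0$ and, for every $\xi\in\R^n$,
\begin{equation}\label{eq:roots}
p(te+\xi)=p(e)\prod_{j=1}^d\big(t+\lambda_j(\xi)\big)
\end{equation}
with real numbers $\lambda_1(\xi)\leq\dots\leq\lambda_d(\xi)$. The connected component $C(p)$ of $\{p>0\}$ containing $e$ is an open convex cone, and $p$ is hyperbolic with respect to each of its points \cite{G59}. We call $\alpha\geq0$ \textit{admissible} for $p$ if there is a positive measure $R_\alpha$ on the dual cone $C(p)^*$ for which
\begin{equation}\label{eq:Laplace}
p(x)^{-\alpha}=\int e^{-x\cdot y}\,dR_\alpha(y)
\end{equation}
for all $x\in C(p)$. Equivalently, $p^{-\alpha}$ is completely monotone on $C(p)$ \cite[Theorem 2.2]{SS}. We write $G(p)$ for the set of admissible exponents and define the \textit{threshold} of $p$ by
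\begin{equation*}
\tau(p)=\inf\{a\geq 0:[a,\infty)\subseteq G(p)\}.
\end{equation*}
As distributions, the $R_\alpha$ exist for all $\alpha\geq0$ and satisfy $R_\alpha\ast R_\beta=R_{\alpha+\beta}$. Thus $G(p)$ records which real convolution powers of the fundamental solution $R_1$ of $p(\partial)$ are positive. The problem of determining this set was taken up by A. Scott and A. Sokal \cite{SS} in connection with positivity problems in combinatorics, and it governs the existence of the hyperbolic exponential families of \cite{MSUZ}. We consider three questions about the form that its solution can take.
\begin{enumerate}[(i)]
\item\label{q:shape} Is $G(p)$ always the union of a finite set and a half-line?
\item\label{q:rational} Are the threshold and the isolated points of $G(p)$ always rational?
\item\label{q:finite} Does $G(p)$ always have finitely many connected components?
\end{enumerate}

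\noindent In the classical examples, each question has a positive answer. Let $\Delta_r$ be the determinant on the space of real symmetric $r\times r$ matrices. Gindikin's theorem \cite{Gin}, see also \cite[Theorem 1.3]{SS}, states that
\begin{equation}\label{eq:Gindikin}
G(\Delta_r)=\Big\{0,\frac12,\dots,\frac{r-1}{2}\Big\}\cup\Big(\frac{r-1}{2},\infty\Big).
\end{equation}
The same description, with a different spacing, holds on every irreducible symmetric cone \cite[Theorem VII.3.1]{FK}. For the Lorentz form in $n$ variables it gives $\{0\}\cup[(n-2)/2,\infty)$.\\

\noindent Outside symmetric cones, much less is known. Scott and Sokal studied spanning-tree and matroid polynomials, and they conjectured that the admissible set of the elementary symmetric polynomial of degree $r\geq 2$ in $n$ variables is $\{0\}\cup[(n-r)/2,\infty)$ \cite[Conjecture 1.11]{SS}. K. Kozhasov, M. Micha{\l}ek and B. Sturmfels proved that no other exponent is admissible for these polynomials and that all large exponents are \cite[Theorems 6.4 and 6.6]{KMS}. For a general hyperbolic polynomial, even the finiteness of $\tau(p)$ was a conjecture \cite[Conjecture 3.5]{MSUZ} until the following recent theorem of D. Wei.

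\begin{theorem}[Theorem 1.1 and Section 4.1 of \cite{Wei}]\label{thm:Wei}
If $p$ is a hyperbolic polynomial in $n\geq2$ variables, then $\tau(p)\leq 4096n^2$.
\end{theorem}

\noindent The article \cite{Wei} also shows that $0$ is an isolated point of $G(p)$ unless $p$ is a product of linear forms. Hence the two ends of $G(p)$ are understood. To our knowledge, none of Questions (\ref{q:shape})--(\ref{q:finite}), which concern the range in between, has been answered, and every admissible set computed so far is of Gindikin's form. We answer the first two negatively and the third affirmatively.\\

\noindent An example shows what can happen. Let $x_0\in\R$, let $X$ be a symmetric $3\times3$ matrix with Frobenius norm $|X|$, and let $x''\in\R^2$. On this copy of $\R^9$ consider
\begin{equation}\label{eq:example}
P(x_0,X,x'')=\big(x_0^2-|X|^2-|x''|^2\big)\,(x_0\ell_1\ell_2\cdots\ell_9)^{100}\,\det(2x_0I+X),
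\end{equation}
where the $\ell_i=x_0+v_i\cdot(X,x'')$ are linearly independent and the vectors $v_i$ are small. We shall see that $G(P)$ contains an open interval about $1/2$ and contains $[1,\infty)$, but does not meet $[5/8,7/8]$. In other words, the first two factors spread the isolated point $1/2$ of $G(\Delta_3)$ into an interval and leave the adjacent gap open. Our first theorem says that this can be done for any hyperbolic polynomial. Call $p$ \textit{determinantal} if $p(x)=\det A(x)$ for a linear map $A$ into real symmetric matrices with $A(e)$ positive definite.

\begin{theorem}\label{thm:Thicken}
Let $p$ be a hyperbolic polynomial in $m$ variables, let $l\geq 2\tau(p)$ be a positive integer and let $\epsilon>0$. There is a hyperbolic polynomial $P$ in $m+l+1$ variables such that
\begin{enumerate}[a)]
\item every point of $G(p)\cap[\epsilon,\infty)$ is an interior point of $G(P)$;
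\item every point of $G(P)$ is at distance less than $\epsilon$ from $G(p)$.
\end{enumerate}
If $p$ is determinantal, then so is $P$.
\end{theorem}

\noindent Applied to $\Delta_r$, the theorem answers Question (\ref{q:shape}).

\begin{corollary}\label{cor:Many}
For every $j\geq1$, there is a determinantal polynomial $P$ such that at least $j$ connected components of $G(P)$ are bounded intervals of positive length.
\end{corollary}

\noindent Returning to \eqref{eq:example}, one may ask where the new endpoints lie. We show that they move when the vectors $v_i$ do. This leads to the answer to Question (\ref{q:rational}).

\begin{theorem}\label{thm:Real}
There is $\sigma_0>0$ for which the following statements hold.
\begin{enumerate}[a)]
\item Every $\sigma\in(0,\sigma_0)$ is the threshold of a determinantal polynomial in five variables.
\item Every $\sigma\in(0,\sigma_0)$ is an isolated point of $G(P)$ for some determinantal polynomial $P$ in fourteen variables.
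\item The thresholds of determinantal polynomials, in all dimensions, include a dense open subset of $(0,\infty)$.
\end{enumerate}
\end{theorem}

\noindent In particular, thresholds and isolated exponents can be transcendental. The half-integers in \eqref{eq:Gindikin} can be read off from the roots of the Bernstein--Sato polynomial of $\Delta_r$. Since such roots are always rational \cite{Kas}, no description of $G(p)$ in terms of them alone is possible in general. Our last theorem answers Question (\ref{q:finite}) and shows that $G(p)$ is nevertheless a simple set. Here, $\Ranexp$ is the o-minimal structure generated by the restricted analytic functions and the exponential function \cite{DM}.

\begin{theorem}\label{thm:Finite}
For each $n\geq2$ and $d\geq1$, there is an integer $M(n,d)$ with the following property. If $p$ is hyperbolic of degree $d$ on $\R^n$, then $G(p)$ is the union of a closed half-line and at most $M(n,d)$ points and compact intervals. Moreover, for fixed $e$, the set of pairs $(p,\alpha)$ with $p$ hyperbolic of degree $d$ with respect to $e$ and $\alpha\in G(p)$ is definable in $\Ranexp$.
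\end{theorem}

\noindent The main step toward Theorems \ref{thm:Thicken} and \ref{thm:Real} is a local limit theorem at the boundary of the support of $R_\alpha$. For polynomials such as \eqref{eq:example}, it shows that the density of $R_\alpha$ is positive near this boundary whether or not $\alpha$ is admissible. Up to scaling, sign changes are then confined to a compact set, on which we can perturb both $\alpha$ and the polynomial. Asymptotics of this kind are classical for fundamental solutions near ordinary points of a wave front; see \cite{ABG}. We give a short direct proof which is uniform in $\alpha$. The effect of an infinitely divisible factor on the existence of real convolution powers was studied for distributions on $\mathbb{N}$ in \cite{LMM}. Theorem \ref{thm:Finite} rests on the preparation and integration theorems for subanalytic functions of \cite{LR,CLR,CM}. We note that our results do not decide the conjecture of Scott and Sokal stated above, and they do not improve the bound of Theorem \ref{thm:Wei}.\\

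\noindent The article proceeds as follows. Section \ref{sec:Riesz} recalls the Riesz distributions and gives a test for their positivity by absolutely convergent integrals. In Section \ref{sec:Finite} we use this test to prove Theorem \ref{thm:Finite}. Section \ref{sec:LLT} introduces our family of polynomials and proves the local limit theorem. Theorems \ref{thm:Thicken} and \ref{thm:Real} are proved in Section \ref{sec:Intervals}, and Section \ref{sec:Examples} treats the example \eqref{eq:example} and Corollary \ref{cor:Many}. The Appendix, Section \ref{sec:Appendix}, contains the result on parametric integrals needed in Section \ref{sec:Finite}.\\

\noindent\textbf{Notation:} The dot product is extended bilinearly to $\mathbb{C}^n$, $|\cdot|$ is the euclidean norm, and $C^*=\{y:x\cdot y\geq0\mbox{ for all }x\in C\}$. We write $t_+=\max(t,0)$. The Fourier transform of a finite measure $\mu$ is $\xi\mapsto\int e^{-i\xi\cdot y}d\mu(y)$. \textit{Subanalytic} always means globally subanalytic, and \textit{definable} means definable, with parameters, in $\Ranexp$.

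\section{Riesz distributions and their positivity}\label{sec:Riesz}

Throughout this section, $p$ is hyperbolic of degree $d$ on $\R^n$ with respect to $e$, and $C=C(p)$. By \eqref{eq:roots},
\begin{equation}\label{eq:modulus}
p(e+i\xi)=p(e)\prod_{j=1}^d\big(1+i\lambda_j(\xi)\big),\qquad\mbox{so}\qquad |p(e+i\xi)|\geq p(e).
\end{equation}
The same holds at every point of $C$. Hence $p$ has no zero in the tube $C+i\R^n$, and we define $p^{-\alpha}$ there by the holomorphic logarithm which is real on $C$. We use the following result of L. G{\aa}rding; see \cite[Theorem 3.1]{G51} and \cite[Section 4]{ABG}.

\begin{proposition}\label{prop:Garding}
For each $\alpha\geq0$ there is a unique distribution $R_\alpha$ such that, for every $x\in C$, $e^{-x\cdot y}R_\alpha$ is tempered and has Fourier transform $\xi\mapsto p(x+i\xi)^{-\alpha}$. It is supported in $C^*$ and is homogeneous of degree $d\alpha-n$.
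\end{proposition}

\noindent We call $R_\alpha$ the \textit{Riesz distribution} of $p$.

\begin{lemma}\label{lem:Bochner}
For $\alpha\geq0$, the following are equivalent: a) $\alpha\in G(p)$; b) the function $\xi\mapsto p(e+i\xi)^{-\alpha}$ is positive definite on $\R^n$; c) $R_\alpha$ is a positive measure.
\end{lemma}
\begin{proof}
An identity \eqref{eq:Laplace} with a positive measure extends holomorphically to the tube, so a) implies b). By Bochner's theorem, b) implies c). If c) holds and $x\in C$, then $e^{-x\cdot y}R_\alpha$ is a positive tempered measure with bounded continuous Fourier transform. It is therefore finite, with total mass $p(x)^{-\alpha}$.
\end{proof}

\noindent Positive definiteness is preserved by products, by pointwise limits and by composition with linear maps. Consequently $G(p)$ is closed. Also,
\begin{equation}\label{eq:operations}
G(p^j)=j^{-1}G(p)\qquad\mbox{and}\qquad G(p_1\otimes p_2)=G(p_1)\cap G(p_2),
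\end{equation}
where $j$ is a positive integer and $p_1\otimes p_2$ is the product of $p_1$ and $p_2$ in separate variables.\\

\noindent The Fourier inversion formula for $R_\alpha$ need not converge, and its kernel oscillates. Homogeneity allows us to replace it by a test which has neither defect. For the rest of this section, assume that $n\geq2$ and $|e|=1$. Let $\mathcal{B}$ be the set of invertible real $n\times n$ matrices $B$ whose columns $b_1,\dots,b_n$ have norm at most $1/2$. For $B\in\mathcal{B}$, put
\begin{equation*}
J(\alpha,B)=\int_{\R^n}p(e+i\xi)^{-\alpha}\,\Phi_B(e+i\xi)\,d\xi,\qquad\mbox{where}\qquad\Phi_B(z)=|\det B|\prod_{j=1}^n(1-b_j\cdot z)^{-2}.
\end{equation*}
This integral converges absolutely by \eqref{eq:modulus}, and the substitution $\xi\mapsto-\xi$ shows that it is real.

\begin{lemma}\label{lem:Test}
An exponent $\alpha>0$ is admissible if and only if $J(\alpha,B)\geq0$ for all $B\in\mathcal{B}$.
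\end{lemma}
\begin{proof}
Define $\varphi_B\geq0$ by $\varphi_B(Bt)=\prod_j(t_j)_+e^{-t_j}$ for $t\in\R^n$. This function is continuous, it is supported in the cone generated by the columns of $B$, and $\int\varphi_B(y)e^{z\cdot y}dy=\Phi_B(z)$ when $\Re z=e$. Let $\mu$ be a signed measure for which $e^{-e\cdot y}\mu$ is finite, and let $F$ be its Laplace transform. Fourier inversion for $\varphi_B(y)e^{e\cdot y}$ and Fubini's theorem give
\begin{equation}\label{eq:Parseval}
\int\varphi_B\,d\mu=\frac1{(2\pi)^n}\int_{\R^n}F(e+i\xi)\,\Phi_B(e+i\xi)\,d\xi.
\end{equation}
Taking $\mu=R_\alpha$ proves necessity.

For sufficiency, we first observe that the contour defining $J$ can be moved. The set $U=\{x\in C:|x|<3/2\}$ is convex, and $z\mapsto\int p(z+i\xi)^{-\alpha}\Phi_B(z+i\xi)\,d\xi$ is holomorphic on $U+i\R^n$ by dominated convergence. It is invariant under imaginary translations and hence constant.

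Now let $\psi$ be a smooth probability density on the orthogonal group such that $g^{T}e\in U$ for all $g$ in its support, and set $R^\psi=\int\psi(g)\,g_*R_\alpha\,dg$. Off the origin, $R_\alpha$ is the product of $|y|^{d\alpha-n}$ and a distribution on the unit sphere. The orthogonal group acts transitively on the sphere, so $R^\psi$ is smooth off the origin. Since $R^\psi$ is homogeneous of degree $d\alpha-n>-n$, it is a locally integrable function on $\R^n$. The points $g^Te$ stay in a compact subset of $C$, so $e\cdot y\geq c|y|$ on the support of $R^\psi$ for some $c>0$. We may thus apply \eqref{eq:Parseval} with $F(z)=\int\psi(g)\,p(g^Tz)^{-\alpha}dg$. Substituting $g^Tz$ for $z$ and moving the contour from $g^Te+i\R^n$ back to $e+i\R^n$, we obtain
\begin{equation*}
\int\varphi_B(y)R^\psi(y)\,dy=\frac1{(2\pi)^n}\int\psi(g)\,J(\alpha,g^TB)\,dg\geq0
\end{equation*}
for all $B\in\mathcal{B}$. If $R^\psi$ were negative at a non-zero point, it would be negative on an open convex cone, and choosing the columns of $B$ in this cone would give a contradiction. Hence $R^\psi\geq0$. Letting the support of $\psi$ shrink to the identity yields $R_\alpha\geq0$.
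\end{proof}

\section{Finiteness of the number of components}\label{sec:Finite}

In this section we prove Theorem \ref{thm:Finite}. We need to know that the integral $J$ is definable jointly in the polynomial, the matrix and the exponent. This is supplied by the following proposition, whose proof is in the Appendix.

\begin{proposition}\label{prop:Definable}
Let $X$ be a subanalytic set and let $a:X\to\R$ be bounded and subanalytic. Let $h>0$ and $w$ be subanalytic functions on $X\times(-1,1)^n$, and suppose that $h^{a}w$ is bounded. Then the function
\begin{equation*}
x\mapsto\int_{(-1,1)^n}h(x,s)^{a(x)}\,w(x,s)\,ds
\end{equation*}
is definable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Finite}]
After a linear change of variables and multiplication of $p$ by a constant, we may assume that $e$ is a fixed unit vector and $p(e)=1$. The polynomials of degree $d$ which are hyperbolic with respect to $e$ and so normalized form a semialgebraic set $\mathcal{H}$, and the ordered roots $\lambda_j(\xi)$ are semialgebraic functions of $(p,\xi)$. Put $A=4096n^2$ and $X=\mathcal{H}\times(0,A]\times\mathcal{B}$.

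In the integral $J$, we make the semialgebraic change of variables $b_j\cdot\xi=s_j/(1-|s_j|)$ for $j=1,\dots,n$. In view of \eqref{eq:modulus}, this gives $J(\alpha,B)=\int_{(-1,1)^n}h^\alpha w\,ds$, where $h=|p(e+i\xi)|^{-1}\in(0,1]$ and
\begin{equation*}
w=\Re\Bigg[\exp\Big(-i\alpha\sum_{k=1}^d\arctan\lambda_k(\xi)\Big)\prod_{j=1}^n\big((1-b_j\cdot e)(1-|s_j|)-is_j\big)^{-2}\Bigg].
\end{equation*}
The function $h$ is semialgebraic. The function $w$ is subanalytic on $X\times(-1,1)^n$, because $\arctan$ is subanalytic and sine and cosine are evaluated only on $[-Ad\pi/2,Ad\pi/2]$. Also $|w|\leq5^n$, since $(1-|s_j|)^2/4+s_j^2\geq1/5$. By Proposition \ref{prop:Definable}, $J$ is definable on $X$.

By Theorem \ref{thm:Wei} and Lemma \ref{lem:Test}, $\alpha\in G(p)$ exactly when $\alpha=0$, or $\alpha>A$, or $\alpha\in(0,A]$ and $J(\alpha,B)\geq0$ for all $B\in\mathcal{B}$. This is a definable condition on $(p,\alpha)$. In an o-minimal structure, the members of a definable family of subsets of $\R$ are unions of a bounded number of points and intervals \cite[Chapter 3]{vdD}. As $G(p)$ is closed and contains $[A,\infty)$, the theorem follows.
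\end{proof}

\section{A local limit theorem at the boundary}\label{sec:LLT}

We now introduce the polynomials used for Theorems \ref{thm:Thicken} and \ref{thm:Real}. Let $p$ be hyperbolic of degree $d$ on $\R^m$ with respect to $e$. Replacing $e$ by a large multiple, we assume that the closed unit ball centered at $e$ lies in $C(p)$. Fix a positive integer $l\geq2\tau(p)$ and put $n=m+l+1$. We write points of $\R^n$ as
\begin{equation*}
x=(x_0,\bar x)=(x_0,x',x'')\in\R\times\R^m\times\R^l,
\end{equation*}
and we set $e_0=(1,0)$, $Q(x)=x_0^2-|\bar x|^2$ and $\Lambda=\{x:x_0>|\bar x|\}$.

Let $\mathcal{V}$ be the open set of those $v=(v_1,\dots,v_n)\in(\R^{n-1})^n$ for which $|v_i|<1$ for all $i$ and the linear forms $\ell_i(x)=x_0+v_i\cdot\bar x$ are linearly independent. For $v\in\mathcal{V}$ and an integer $N\geq n$, define
\begin{equation}\label{eq:Pv}
H_v(x)=p(x_0e+x')\prod_{i=1}^n\ell_i(x)^N\qquad\mbox{and}\qquad P_v(x)=Q(x)\,x_0^N\,H_v(x).
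\end{equation}
Every factor is hyperbolic with respect to $e_0$. The open cone $C(H_v)$ contains $\overline\Lambda\setminus\{0\}$. Therefore $C(P_v)=\Lambda$ and, for some $\kappa=\kappa(v)<1$,
\begin{equation}\label{eq:inner}
C(H_v)^*\subseteq\{y:|\bar y|\leq\kappa y_0\}.
\end{equation}
If $p$ is determinantal, then so is $P_v$, because $N\geq n-2$ and
\begin{equation*}
Q(x)\,x_0^{n-2}=\det\begin{pmatrix}x_0&\bar x^T\\ \bar x&x_0I_{n-1}\end{pmatrix}.
\end{equation*}

\noindent Set $\alpha_0=(n+2)/N$. In the remainder of this section, $\alpha\geq\alpha_0$. By \eqref{eq:modulus} and the independence of the $\ell_i$,
\begin{equation}\label{eq:decay}
|P_v(e_0+i\xi)|\geq|H_v(e_0+i\xi)|\geq p(e)\Big(1+\sum_{i=1}^n\ell_i(\xi)^2\Big)^{N/2}\geq c\,(1+|\xi|)^N,
\end{equation}
where $c>0$ can be chosen locally uniformly in $v$. Since $N\alpha\geq n+2$, the Riesz distribution of $P_v$ is the function
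\begin{equation}\label{eq:inversion}
q_{\alpha,v}(y)=\frac1{(2\pi)^n}\int_{\R^n}e^{(e_0+i\xi)\cdot y}P_v(e_0+i\xi)^{-\alpha}\,d\xi.
\end{equation}
It is real, continuous in $(y,\alpha,v)$ and continuously differentiable in $(y,v)$, and it vanishes outside $\Lambda$. In the same way, the Riesz distribution of $H_v$ is a continuous function $r_{\alpha,v}$. It is supported in the cone \eqref{eq:inner} and is homogeneous of degree $D-n$, where $D=(nN+d)\alpha$. We omit the index $v$ when it is fixed.

The function $r_\alpha$ may change sign. The remaining factor of $P_v^{-\alpha}$ has an explicit positive kernel, even when $\alpha$ is not admissible for $Q$. Put $\gamma=(N+1)\alpha-n/2$ and note that $\gamma>1$.

\begin{lemma}\label{lem:Kernel}
On $\Lambda$, the function $(Qx_0^N)^{-\alpha}$ is the Laplace transform of a locally integrable function $k_\alpha:\R^n\to[0,\infty]$ which is positive on $\Lambda$ and zero elsewhere. For $y\in\Lambda$ with $\bar y\neq0$,
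\begin{equation}\label{eq:kfactor}
k_\alpha(y)=(y_0-|\bar y|)^\gamma\,\tilde k_\alpha(|\bar y|,y_0-|\bar y|),
\end{equation}
where $\tilde k_\alpha(\rho,\delta)$ is positive and jointly continuous for $\rho>0$, $\delta\geq0$ and $\alpha\geq\alpha_0$.
\end{lemma}
\begin{proof}
Let $\mu=\alpha-(n-1)/2$ and $b=N\alpha+\mu=\gamma+1/2$. For $x\in\Lambda$, the gamma integral applied to $Q(x)/x_0$ gives
\begin{equation*}
Q(x)^{-\alpha}x_0^{-N\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-tx_0}\Big(x_0^{-(n-1)/2}e^{t|\bar x|^2/x_0}\Big)x_0^{-b}\,dt.
\end{equation*}
The term in parentheses equals $(4\pi t)^{-(n-1)/2}\int\exp(-\bar x\cdot\bar y-x_0|\bar y|^2/(4t))\,d\bar y$. Writing $x_0^{-b}$ as a gamma integral as well, Tonelli's theorem yields the kernel
\begin{equation*}
k_\alpha(y)=C_\alpha\int_0^\infty t^{\mu-1}\Big(y_0-t-\frac{|\bar y|^2}{4t}\Big)_+^{b-1}dt,\qquad C_\alpha=\frac{(4\pi)^{-(n-1)/2}}{\Gamma(\alpha)\Gamma(b)}.
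\end{equation*}
It is locally integrable because its Laplace transform is finite. It is positive exactly on $\Lambda$ because $\inf_t(t+|\bar y|^2/(4t))=|\bar y|$. Finally, put $\rho=|\bar y|$ and $\delta=y_0-\rho$. The substitutions $t=\rho e^u/2$ and $\sinh(u/2)=s\sqrt{\delta/(2\rho)}$ give \eqref{eq:kfactor} with
\begin{equation*}
\tilde k_\alpha(\rho,\delta)=C_\alpha\Big(\frac\rho2\Big)^{\mu-1/2}\int_{-1}^1(1-s^2)^{b-1}\frac{e^{\mu u}}{\cosh(u/2)}\,ds.
\end{equation*}
This function has the stated properties.
\end{proof}

\noindent Comparing Laplace transforms, we find that
\begin{equation}\label{eq:conv}
q_\alpha(y)=\int_{\R^n}k_\alpha(y-s)\,r_\alpha(s)\,ds.
\end{equation}
The integral extends over the compact set $\overline\Lambda\cap(y-\overline\Lambda)$. Both sides are continuous, so the identity holds for every $y$.

\begin{theorem}\label{thm:LLT}
Fix $v\in\mathcal{V}$ and a compact interval $I\subseteq[\alpha_0,\infty)$. As $\delta\downarrow0$,
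\begin{equation*}
q_\alpha(1+\delta,\omega)=\frac{\Gamma(\gamma+1)\,\tilde k_\alpha(1,0)}{\Gamma(D+\gamma+1)}\,H_v(1,-\omega)^{-\alpha}\,\delta^{D+\gamma}+o(\delta^{D+\gamma})
\end{equation*}
uniformly for $\alpha\in I$ and unit vectors $\omega\in\R^{n-1}$.
\end{theorem}
\begin{proof}
Put $y=(1+\delta,\omega)$ and $\nu=(1,-\omega)$. Replacing $s$ by $\delta s$ in \eqref{eq:conv} and using the homogeneity of $r_\alpha$, we get
\begin{equation*}
q_\alpha(y)=\delta^D\int k_\alpha(z)\,r_\alpha(s)\,ds,\qquad\mbox{where } z=y-\delta s.
\end{equation*}
Since $|\omega-\delta\bar s|\geq1-\delta\,\omega\cdot\bar s$, we have $z_0-|\bar z|\leq\delta(1-\nu\cdot s)$. On the support of $r_\alpha$, \eqref{eq:inner} gives $\nu\cdot s\geq(1-\kappa)s_0$. Hence the integrand vanishes outside the compact set $\{s:|\bar s|\leq\kappa s_0\leq\kappa/(1-\kappa)\}$, which does not depend on $\delta$, $\omega$ or $\alpha$. On this set,
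\begin{equation*}
|\bar z|\to1\qquad\mbox{and}\qquad\delta^{-1}(z_0-|\bar z|)\to1-\nu\cdot s
\end{equation*}
uniformly in $s$ and $\omega$. It follows from \eqref{eq:kfactor} that, uniformly in $\omega$ and $\alpha\in I$,
\begin{equation*}
\delta^{-D-\gamma}q_\alpha(y)\to\tilde k_\alpha(1,0)\,L,\qquad\mbox{where }L=\int(1-\nu\cdot s)_+^\gamma\,r_\alpha(s)\,ds.
\end{equation*}
To compute $L$, observe that $\int(\lambda-\nu\cdot s)_+^\gamma r_\alpha(s)\,ds=\lambda^{D+\gamma}L$ for all $\lambda>0$ by homogeneity. We multiply by $e^{-\lambda}$ and integrate in $\lambda$; the bound $\nu\cdot s\geq(1-\kappa)s_0$ justifies Fubini's theorem. As $\nu\in C(H_v)$, the result is
\begin{equation*}
\Gamma(D+\gamma+1)\,L=\Gamma(\gamma+1)\int e^{-\nu\cdot s}r_\alpha(s)\,ds=\Gamma(\gamma+1)\,H_v(\nu)^{-\alpha}.\qedhere
\end{equation*}
\end{proof}

\noindent The leading coefficient is positive and continuous in $(\alpha,\omega)$, whatever the sign of $r_\alpha$. Since $q_\alpha$ is homogeneous, we obtain the following.

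\begin{corollary}\label{cor:Collar}
For $v$ and $I$ as above, there is $\delta_0>0$ such that $q_\alpha(y)>0$ whenever $\alpha\in I$ and $|\bar y|<y_0\leq(1+\delta_0)|\bar y|$.
\end{corollary}

\section{Intervals of admissible exponents and their endpoints}\label{sec:Intervals}

In this section we prove Theorems \ref{thm:Thicken} and \ref{thm:Real}, keeping the notation of Section \ref{sec:LLT}. We begin with two conditions under which an exponent is interior to $G(P_v)$.

\begin{proposition}\label{prop:Interior}
Let $v\in\mathcal{V}$ and $\alpha>\alpha_0$. Suppose that either
\begin{enumerate}[a)]
\item $\alpha\in G(p)$, or
\item $\alpha\in G(P_{v'})$ for all $v'$ in a neighborhood of $v$.
\end{enumerate}
Then $q_{\alpha,v}>0$ on $\Lambda$, and $\alpha$ is an interior point of $G(P_v)$.
\end{proposition}
\begin{proof}
Assume a). The function $\xi\mapsto H_v(e_0+i\xi)^{-\alpha}$ is the product of $p(e+i(\xi_0e+\xi'))^{-\alpha}$ and the functions $(1+i\ell_i(\xi))^{-N\alpha}$, all of which are positive definite. Thus $r_\alpha\geq0$. Being continuous, homogeneous and non-zero, $r_\alpha$ is positive on open sets arbitrarily close to the origin. For $y\in\Lambda$ we have $k_\alpha(y-s)>0$ for all small $s$, so \eqref{eq:conv} gives $q_\alpha(y)>0$.

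Assume b), so that $q_{\alpha,v'}\geq0$ for all $v'$ near $v$, and suppose that $q_{\alpha,v}(y)=0$ at some $y\in\Lambda$. Then the gradient of $v'\mapsto q_{\alpha,v'}(y)$ vanishes at $v$. Choose $i$ such that $y$ is not a multiple of $w_i=(1,v_i)$, and define
\begin{equation*}
g(z)=\int_0^\infty q_{\alpha,v}(z-tw_i)\,dt
\end{equation*}
for $z\in\R^n$. This function is continuous, is homogeneous of positive degree and has Laplace transform $P_v^{-\alpha}/\ell_i$. By \eqref{eq:decay} it is given by the analogue of \eqref{eq:inversion} and is continuously differentiable. The derivative of $P_v(x)^{-\alpha}$ with respect to the $j$th coordinate $v_{ij}$ of $v_i$ is $-N\alpha\,x_jP_v(x)^{-\alpha}/\ell_i(x)$. Differentiating under the integral sign, we therefore find that
\begin{equation*}
\frac{\partial q_{\alpha,v}}{\partial v_{ij}}=-N\alpha\,\partial_jg\quad(j=1,\dots,n-1)\qquad\mbox{and}\qquad q_{\alpha,v}=\partial_0g+\sum_{j=1}^{n-1}v_{ij}\,\partial_jg.
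\end{equation*}
All the left-hand sides vanish at $y$. Hence $\nabla g(y)=0$, and Euler's identity gives $g(y)=0$. On the other hand, by the choice of $i$, the ray $t\mapsto y-tw_i$ leaves $\Lambda$ through a non-zero boundary point. By Corollary \ref{cor:Collar}, $q_{\alpha,v}$ is positive on the ray just before this point, and it is non-negative everywhere. Thus $g(y)>0$, a contradiction.

In both cases we have shown that $q_\alpha>0$ on $\Lambda$. Let $I\subseteq[\alpha_0,\infty)$ be a compact interval with $\alpha$ in its interior and take $\delta_0$ from Corollary \ref{cor:Collar}. The set $\Sigma=\{y:y_0=1,\ (1+\delta_0)|\bar y|\leq1\}$ is a compact subset of $\Lambda$. By continuity, $q_\beta>0$ on $\Sigma$ for all $\beta\in I$ sufficiently close to $\alpha$. Homogeneity and the corollary then give $q_\beta>0$ on all of $\Lambda$, so $\beta\in G(P_v)$.
\end{proof}

\noindent We next show that the gaps of $G(p)$ survive. This is where the variables $x''$ are used. For $\eta>0$, let $\mathcal{V}_\eta$ be the non-empty open set of those $v\in\mathcal{V}$ with $|v_i|<\eta$ for all $i$.

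\begin{lemma}\label{lem:Gaps}
Let $K\subseteq[0,\infty)$ be compact and disjoint from $G(p)$. There is $\eta>0$ such that $K\cap G(P_v)=\emptyset$ for all $v\in\mathcal{V}_\eta$.
\end{lemma}
\begin{proof}
If not, there are $v^{(j)}\to0$ in $\mathcal{V}$ and $\alpha_j\in K\cap G(P_{v^{(j)}})$ with $\alpha_j\to\alpha\in K$. We restrict the positive definite functions $P_{v^{(j)}}(e_0+i\xi)^{-\alpha_j}$ to the hyperplane $\xi_0=0$ and pass to the limit. This shows that
\begin{equation*}
\Psi(\xi',\xi'')=(1+|\xi'|^2+|\xi''|^2)^{-\alpha}\,p(e+i\xi')^{-\alpha}
\end{equation*}
is positive definite, and hence is the Fourier transform of a finite positive measure. A Gaussian has a positive Fourier transform. So, for each $t>0$, the function
\begin{equation*}
\xi'\mapsto\int_{\R^l}\Psi(\xi',\xi'')e^{-t|\xi''|^2}d\xi''=W_t(\xi')\,p(e+i\xi')^{-\alpha}
\end{equation*}
is positive definite on $\R^m$, where $W_t(\xi')=\int(1+|\xi'|^2+|\xi''|^2)^{-\alpha}e^{-t|\xi''|^2}d\xi''$.

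Since $\alpha\notin G(p)$, we have $2\alpha\leq2\tau(p)\leq l$, and therefore $W_t(0)\to\infty$ as $t\downarrow0$. For fixed $\xi'$, the ratio of the integrands defining $W_t(\xi')$ and $W_t(0)$ tends to $1$ as $|\xi''|\to\infty$, while the contribution of any bounded set of $\xi''$ stays bounded. Thus $W_t(\xi')/W_t(0)\to1$. It follows that $p(e+i\xi')^{-\alpha}$ is positive definite, which contradicts $\alpha\notin G(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Thicken}]
Choose $N\geq n$ so that $\alpha_0<\epsilon$. By Theorem \ref{thm:Wei}, the set $K=\{\alpha\geq0:\dist(\alpha,G(p))\geq\epsilon\}$ is compact (it is empty if $m=1$). Take $\eta$ from Lemma \ref{lem:Gaps} and let $P=P_v$ for any $v\in\mathcal{V}_\eta$. Then a) follows from Proposition \ref{prop:Interior} and b) from the lemma. The last assertion was noted after \eqref{eq:inner}.
\end{proof}

\noindent The second case of Proposition \ref{prop:Interior} says that an endpoint cannot stay fixed as $v$ varies. Together with Theorem \ref{thm:Finite}, it gives the following lemma.

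\begin{lemma}\label{lem:Move}
Let $\sigma:\mathcal{V}_\eta\to(\alpha_0,\infty)$ be definable, and suppose that $\sigma(v)$ is a boundary point of $G(P_v)$ for every $v\in\mathcal{V}_\eta$. Then the image of $\sigma$ contains a non-empty open interval.
\end{lemma}
\begin{proof}
Otherwise the image, being a definable subset of $\R$, is finite. A definable set with empty interior is nowhere dense \cite[Chapter 4]{vdD}, so $\sigma$ takes a constant value $\alpha$ on some non-empty open set. Each $G(P_v)$ is closed, hence $\alpha\in G(P_v)$ for all $v$ in this set. By Proposition \ref{prop:Interior}, $\alpha$ is then interior to $G(P_v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Real}]
Let $p$ be determinantal with $\tau(p)>0$, and let $\beta>0$ be any exponent which is not admissible for $p$. Choose $N\geq n$ with $\alpha_0<\beta$, and take $\eta$ from Lemma \ref{lem:Gaps} with $K=\{\beta\}$. By that lemma and Proposition \ref{prop:Interior}, $\beta<\tau(P_v)\leq\tau(p)$ for all $v\in\mathcal{V}_\eta$. The function $v\mapsto\tau(P_v)$ is definable by Theorem \ref{thm:Finite}, and $\tau(P_v)$ is a boundary point of $G(P_v)$. By Lemma \ref{lem:Move}, the thresholds of the $P_v$ fill an open interval contained in $(\beta,\tau(p)]$.

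Now $\beta$ can be taken arbitrarily close to $\tau(p)$. By \eqref{eq:Gindikin} and \eqref{eq:operations}, the thresholds $\tau(\Delta_r^j)=(r-1)/(2j)$ run through all positive rationals. This proves c).

For a), take $p=\Delta_2$. Here $m=3$ and $\tau(p)=1/2$, so we may take $l=1$ and $n=5$. Let $(a,b)$ be an interval of thresholds as above, with $0<a<b$. Passing to $j$th powers, we see that every point of $(a/j,b/j)$ is a threshold in five variables. For large $j$, consecutive intervals of this form overlap, so their union contains all sufficiently small positive numbers.

For b), take $p=\Delta_3$, $l=2$ and $n=9$. Choose $N\geq n$ with $\alpha_0<1/2$ and apply Lemma \ref{lem:Gaps} with $K=\{3/4\}$. For $v\in\mathcal{V}_\eta$, put
\begin{equation*}
\sigma(v)=\max\big(G(P_v)\cap[0,3/4]\big).
\end{equation*}
This function is definable, it takes values in $[1/2,3/4)$ by Proposition \ref{prop:Interior}, and $\sigma(v)$ is the left endpoint of a gap of $G(P_v)$. We apply Lemma \ref{lem:Move} and pass to powers as before. For every sufficiently small $\sigma>0$, this gives a determinantal polynomial $p_1$ in nine variables such that $G(p_1)$ contains $\sigma$ and no point slightly to its right. By a), there is a determinantal polynomial $p_2$ in five variables with $\tau(p_2)=\sigma$. The set $G(p_2)$ contains $\sigma$ and, by Theorem \ref{thm:Finite}, no point slightly to its left. In view of \eqref{eq:operations}, $\sigma$ is an isolated point of $G(p_1\otimes p_2)$.
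\end{proof}

\section{Examples}\label{sec:Examples}

\subsection{An interval followed by a gap in nine variables}

The polynomial \eqref{eq:example} is $P_v$ for $p=\Delta_3$, $e=2I$, $l=2$ and $N=100$. The closed Frobenius unit ball about $2I$ consists of positive definite matrices, and $\alpha_0=11/100$. Since $G(\Delta_3)=\{0,1/2\}\cup[1,\infty)$, Proposition \ref{prop:Interior} shows that $G(P)$ contains a neighborhood of $\{1/2\}\cup[1,\infty)$. For small $v$, Lemma \ref{lem:Gaps} shows that $G(P)$ meets neither $[1/8,3/8]$ nor $[5/8,7/8]$.

In probabilistic terms, $\xi\mapsto(P(e_0+i\xi)/P(e_0))^{-1/2}$ is the Fourier transform of the joint law of nine quadratic forms in a Gaussian vector, because $P$ is determinantal. The convolution power of order $t$ of this law is a probability measure for all $t$ near $1$ and for all $t\geq2$, but for no $t\in[5/4,7/4]$.

\subsection{Arbitrarily many intervals}

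\begin{proof}[Proof of Corollary \ref{cor:Many}]
Apply Theorem \ref{thm:Thicken} to $p=\Delta_{j+2}$ with $\epsilon=1/8$. By \eqref{eq:Gindikin}, each of the points $i/2$ for $i=1,\dots,j$ belongs to $G(p)$ and is at distance $1/2$ from the rest of $G(p)$. It is therefore an interior point of $G(P)$, and its connected component in $G(P)$ lies within $(i/2-1/8,\,i/2+1/8)$.
\end{proof}

\noindent Here the number of variables grows with $j$, as it does in \eqref{eq:Gindikin}. We do not know whether the bound $M(n,d)$ of Theorem \ref{thm:Finite} can be taken independent of $d$.

\section{Appendix}\label{sec:Appendix}

In this appendix we prove Proposition \ref{prop:Definable}. Integrals of powers of subanalytic functions with a variable exponent are studied in \cite{CCRS}. We include a proof because we need the exponent as a definable variable. The method, preparation followed by termwise integration and truncation, is that of \cite{CLR,CM}.

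\subsection{Two results on subanalytic functions}

A \textit{band} is a set $\{(x,t):x\in Y',\ c(x)<t<c'(x)\}$, where the set $Y'$ and the functions $c<c'$ are subanalytic. If $Y$ is subanalytic, then by cell decomposition every subanalytic subset of $Y\times(-1,1)$ is a finite disjoint union of bands and graphs of subanalytic functions.

\begin{theorem}[Preparation; \cite{LR}, see also \cite{CM}]\label{thm:Prep}
Let $f_1,\dots,f_k$ be subanalytic functions on $Y\times(-1,1)$. This set has a finite partition into graphs and bands such that the following holds on each band. There are a subanalytic function $\theta(x)$ with $T=|t-\theta(x)|>0$, an integer $q\geq1$ and a bounded map
\begin{equation*}
\phi(x,t)=\big(u(x),\,b_1(x)T^{1/q},\,b_2(x)T^{-1/q}\big),
\end{equation*}
where $u$ is a subanalytic tuple and $b_1,b_2$ are subanalytic, for which
\begin{equation*}
f_i(x,t)=c_i(x)\,T^{r_i}\,U_i(\phi(x,t))
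\end{equation*}
for $i=1,\dots,k$. Here $c_i$ is subanalytic, $r_i$ is rational, and $U_i$ is analytic and non-vanishing on a neighborhood of the closure of the image of $\phi$.
\end{theorem}

\begin{theorem}[Integration; \cite{CLR,CM}]\label{thm:CLR}
Let $W$ be subanalytic on $Y\times\R$ and suppose that $W(x,\cdot)$ is integrable for every $x\in Y$. Then $x\mapsto\int W(x,t)\,dt$ is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions.
\end{theorem}

\subsection{The proof of Proposition \ref{prop:Definable}}

Fix the bounded subanalytic function $a$ on $X$, and regard it as a function on each product $X\times\R^k$. For a subanalytic set $Z\subseteq X\times\R^k$, let $\mathcal{A}(Z)$ be the algebra of finite sums of functions
\begin{equation*}
w\,h^a\,\log g_1\cdots\log g_j,
\end{equation*}
where $j\geq0$, all of $w,h,g_1,\dots,g_j$ are subanalytic on $Z$, and $h,g_1,\dots,g_j$ are positive. These functions are definable. Membership in $\mathcal{A}$ can be checked on the pieces of a finite subanalytic partition, and it is preserved by subanalytic substitutions in the last $k$ variables.

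\begin{lemma}\label{lem:Anti}
Let $Y\subseteq X\times\R^k$ be subanalytic and let $f\in\mathcal{A}(Y\times(-1,1))$. There is a finite partition of $Y\times(-1,1)$ into graphs and bands such that, on each band $Z$, $f$ is continuous in $t$ and $f=\partial_tF$ for some $F\in\mathcal{A}(Z)$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:Prep} to all the subanalytic functions occurring in $f$, fix a band, and append $a$ to the tuple $u$. For a positive prepared function $h=cT^rU(\phi)$,
\begin{equation*}
h^a=|c|^a\,T^{ra}\,|U(\phi)|^a\qquad\mbox{and}\qquad\log h=\log|c|+r\log T+\log|U(\phi)|.
\end{equation*}
Hence $f$ is a finite sum of terms
\begin{equation}\label{eq:term}
A(x)\,T^{\rho}\,(\log T)^j\,V(\phi(x,t)),\qquad\rho=ra+r',
\end{equation}
where $A$ belongs to $\mathcal{A}$ on the base of the band, $r$ and $r'$ are rational, and $V$ is analytic near the closure $S$ of the image of $\phi$. In particular, $f$ is continuous in $t$.

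Denote the coordinates of $\phi$ by $(u,w_1,w_2)$. We cover the compact set $S$ by finitely many open cubes, each of one of two types. On a cube of the first type, $w_1$ or $w_2$ is bounded away from zero. A cube of the second type is centered at a point $(u_0,0,0)$, and the Taylor series there of each of the functions $V$ converges absolutely to $V$ on the concentric polydisc of twice the radius. After refining the partition, we may assume that $\phi$ maps the band into a single cube. It suffices to find an antiderivative of each term \eqref{eq:term}.\\

\noindent\textit{First type.} Here $T=\lambda(x)z(x,t)$, where $\lambda>0$ and $z$ are subanalytic and $z$ takes values in a compact subset of $(0,\infty)$. Indeed, we may take $z=|w_1|^q$ or $z=|w_2|^{-q}$. Since $\rho$ is bounded, $z^\rho$ and $\log z$ are subanalytic. So \eqref{eq:term} is a finite sum of products $\tilde A(x)W(x,t)$, with $\tilde A\in\mathcal{A}$ and with $W$ subanalytic and continuous in $t$. By Theorem \ref{thm:CLR}, the integral of $W(x,\cdot)$ from the midpoint of the fiber of the band to $t$ belongs to $\mathcal{A}$ as a function of $(x,t)$.\\

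\noindent\textit{Second type.} Since $\partial_tT$ is $1$ or $-1$ along each fiber, it is enough to integrate with respect to $T$. For $k\in\mathbb{Z}$, let $V_k$ be the sum of those terms of the Taylor series of $V$ in which the exponent of $w_1$ exceeds that of $w_2$ by $k$. Each $V_k$ is holomorphic on the polydisc, and $\sum_k|V_k|$ converges locally uniformly there. For fixed $x$, $V_k(\phi)$ is a constant multiple of $T^{k/q}$. Put $\sigma_k=\rho+1+k/q$. Where $\sigma_k\neq0$, an antiderivative of $T^\rho(\log T)^jV_k(\phi)$ is
\begin{equation*}
T^{\rho+1}\,V_k(\phi)\sum_{i=0}^j\frac{(-1)^i\,j!}{(j-i)!}\,\frac{(\log T)^{j-i}}{\sigma_k^{\,i+1}}.
\end{equation*}
Where $\sigma_k=0$, an antiderivative is $T^{\rho+1}V_k(\phi)(\log T)^{j+1}/(j+1)$. For each $k$, these formulas define a member of $\mathcal{A}$.

It remains to sum over $k$. Because $a$ is one of the coordinates $u$, each $\sigma_k$ is an affine function on the polydisc, and there is $k_0$ such that $|\sigma_k|\geq1$ throughout the polydisc whenever $|k|>k_0$. The functions $\sum_{|k|>k_0}V_k\,\sigma_k^{-i-1}$ are therefore holomorphic near the closed cube, and their compositions with $\phi$ are subanalytic. Thus the sum of the antiderivatives over $|k|>k_0$ belongs to $\mathcal{A}$. Uniform convergence justifies termwise integration, and only finitely many other values of $k$ remain.
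\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Definable}]
We adjoin to $X$ a parameter $\epsilon\in(0,1/2)$. Given a bounded $f\in\mathcal{A}(Y\times(-1,1))$, take the partition of Lemma \ref{lem:Anti} and define
\begin{equation*}
\mathcal{I}f=\sum_{\mathrm{bands}}\ \int_{c+\epsilon(c'-c)}^{c'-\epsilon(c'-c)}f\,dt,
\end{equation*}
where a band contributes zero at points outside its base. The limits of integration lie inside the bands, so $\mathcal{I}f\in\mathcal{A}(Y)$ by the lemma. In each fiber, the omitted set has length $4\epsilon$. Hence
\begin{equation*}
|\mathcal{I}f|\leq2\sup|f|\qquad\mbox{and}\qquad\Big|\mathcal{I}f-\int_{-1}^1f\,dt\Big|\leq4\epsilon\sup|f|.
\end{equation*}
We apply this construction to $h^aw$ in the variables $s_n,s_{n-1},\dots,s_1$ successively. The result is a definable function $I(x,\epsilon)$ which satisfies
\begin{equation*}
\Big|I(x,\epsilon)-\int_{(-1,1)^n}h(x,s)^{a(x)}w(x,s)\,ds\Big|\leq n\,2^{n+1}\epsilon\,\sup|h^aw|.
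\end{equation*}
The integral is therefore $\lim_{\epsilon\downarrow0}I(x,\epsilon)$, and such a limit of a definable function is definable.
\end{proof}

\end{document}
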